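# Stability of Traveling Waves in Networks of Spiking Neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability theory of neural traveling waves has been developed mainly for rate models, in which a neuron has no memory of its own spikes. We develop it for excitatory networks of refractory renewal neurons and of noisy leaky integrate-and-fire neurons. These networks turn out to obey an exact comparison principle once the synaptic time constant exceeds a threshold that does not depend on the connectivity kernel or on the steepness of the gain. For renewal neurons the threshold is explicit. In the bistable regime we deduce that there is a unique traveling front, and that it attracts every front-like solution exponentially fast. We also prove that a network of renewal neurons with a silent rest state and a fixed, large number of neurons per unit length carries the wave forever. Almost surely, its speed is close to the deterministic one, and its profile is close to the wave outside a set of times of small density.

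## 1 Introduction

Consider a line of neurons coupled through the equation

$$\tau\,\partial_tu(x,t)=-u(x,t)+w*R(\cdot,t)(x),\qquad x\in\mathbb R,\ t>0. \tag{1}$$

Here $u\ge0$ is the synaptic input, $\tau>0$ is the synaptic time constant, and $R(x,t)$ is the firing rate of a neuron driven by $u(x,\cdot)$. The kernel $w$ is a probability density of bounded variation, bounded below by a positive constant near $0$. The coupling strength is absorbed into the dependence of the neuron on $u$.

The choice $R=F(u)$ gives the neural field equation. A spiking neuron is reset by each spike, so its rate depends on the whole past of its input. We treat the two standard population models, surveyed in [3].

- *Renewal Neurons.* A neuron whose last spike lies $a$ time units back fires at rate $\lambda(a,u)$. The density of the age $a$ solves the time-elapsed equation
$$\partial_tp+\partial_ap+\lambda(a,u)p=0,\qquad R=p|_{a=0}=\int\lambda p\,da .$$
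For $\lambda=\varphi(u)1_{a\ge r}$ this gives Wilson and Cowan's relation $R(t)=\varphi(u)\big(1-\int_{t-r}^tR\big)$, before time coarse-graining [21].

- *Noisy Leaky Integrate-and-Fire Neurons.* The voltage follows $dV=(I(u)-V)\,dt+\sigma\,dW$. On reaching $1$ the neuron fires and $V$ is reset to $0$. The voltage density solves
$$\partial_tp+\partial_y\big((I(u)-y)p\big)=\tfrac{\sigma^2}2\partial_{yy}p+R\,\delta_0,\qquad p|_{y=1}=0,\qquad R=-\tfrac{\sigma^2}2\partial_yp|_{y=1}.$$

For the neural field equation, Ermentrout and McLeod [8] constructed the bistable front, and Chen [4] proved its global stability. Lang and Stannat [13] obtained a spectral gap in a weighted $L^2$-space. For small speeds they also proved long-term stability under noise that vanishes on the waves. Building on [13], Luçon and Poquet [16] proved long-term stability of the standing wave for Hawkes processes, whose mean-field limit is again the neural field equation. All these results rest on the positivity of the response of the rate to the input.

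Resetting destroys this positivity, because additional input now leaves fewer neurons ready to fire a moment later. Waves with prescribed spike patterns in deterministic integrate-and-fire networks are studied in [1, 18]. Periodic waves in a field with refractoriness are analyzed in [17]. For the time-elapsed equation, convergence to equilibrium under weak coupling is proved with spatial structure in [20], and with delays in [2], by comparison for linear Volterra inequalities. We know of no earlier proof of the existence or the stability of a bistable front for either model above.

Our starting point is Theorem 1: the *synaptically filtered* rate is an increasing functional of the input history, even though the rate itself is not. Extra input advances spikes, and a synapse that outlasts the neuron's memory of its state registers this as a gain at every later time. For renewal neurons with refractory period $r$ and maximal hazard $\Lambda$, it suffices that

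$$\vartheta:=e^{r/\tau}\big(1-e^{-\Lambda r}\big)<1. \tag{2}$$

For $r=2$ ms and $\Lambda=500$ Hz, this holds whenever $\tau\ge4.4$ ms. Some condition on $\tau$ is necessary (Remark 3). The result is related in spirit to the exponential ordering of Smith and Thieme [19] for delay equations.

From Theorem 1 we obtain the existence of the front (Theorem 4), its uniqueness and global exponential stability at any speed (Theorem 8), and its persistence for infinite time under the intrinsic noise of a network of finite density (Theorem 11). The existence proof adapts the inhomogeneous approximation and the counter-propagation argument of Fang and Zhao [9]. The stability proof adapts the barriers of Fife and McLeod [10] and the squeezing method of [4] to infinite memory and to approximate solutions. The stochastic part uses a block construction of the kind found in [7].

Section 2 establishes the comparison principle. Section 3 treats the deterministic waves, and Section 4 the stochastic network.

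## 2 Order Preservation

### 2.1 The Setting

We assume one of the following throughout.

- **(R)** The hazard $\lambda:[0,\infty)^2\to[0,\Lambda]$ is nondecreasing in both variables, and $\lambda(a,u)=\varphi(u)$ for $a\ge r$. The derivative $\partial_u\lambda$ is bounded and is continuous in $u$ uniformly in $a$. Moreover $\varphi'>0$, and (2) holds.
- **(IF)** $\sigma>0$ and $I\in C^1([0,\infty))$. Both $I$ and $I'$ are bounded, and $I'>0$. Moreover $\tau\ge\tau_*$, where $\tau_*=\tau_*(\sigma,\|I\|_\infty)$ is determined in the proof of Theorem 1.

Put $\alpha(t)=\tau^{-1}e^{-t/\tau}$. The *output* of a neuron at time $t$ is $\sum\alpha(t-T)$, summed over its spike times $T\le t$. We read (1) in integrated form: $u(\cdot,t)$ equals $e^{-t/\tau}u_0$ plus the convolution of $w$ with the expected outputs of neurons started at time $0$.

The datum $u_0\ge0$ is bounded. The initial laws of the neurons are arbitrary, except that under (IF) their first moments are bounded. All data are measurable.

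For a bounded input $u:(-\infty,0]\to[0,\infty)$, let $\mathcal F(u)$ be the expected output at time $0$ of a neuron started in the infinite past. For a constant $b$, $F(b):=\mathcal F(b)$ is the stationary firing rate. We write $m(s)=\min(1,\sqrt s)$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

### 2.2 Positivity of the Filtered Response

**Theorem 1.**

(a) *$\mathcal F$ is well defined and bounded. Starting the neuron at time $-t$ instead changes the expected output by $O(e^{-t/\tau})$.*

(b) *For any two inputs,*
$$\mathcal F(u)-\mathcal F(v)=\int_0^\infty k_{u,v}(s)\,(u-v)(-s)\,ds ,$$
*where, if $u,v\le B$,*
$$\kappa_B\,m(s)\,e^{-s/\tau}\le k_{u,v}(s)\le\bar k(s):=\frac{Ce^{-s/\tau}}{m(s)} . \tag{3}$$
*Here $\kappa_B>0$, and $C$ does not depend on $B$.*

(c) *If $u_n,v_n$ are uniformly bounded and tend locally uniformly to a constant $b$, then $k_{u_n,v_n}\to k_b:=k_{b,b}$ locally uniformly on $(0,\infty)$.*

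*Proof under (R).* Take a Poisson measure of unit intensity on $\mathbb R\times[0,\Lambda]$. Let the neuron fire at an atom $(s,z)$ if $z\le\lambda(\mathsf a_{s-},u(s))$, where $\mathsf a_s$ is its age.

Call a time interval of length $r$ without atoms a *gap*. After a gap, all copies with the same input have the same spikes. An interval of length $t$ contains no gap with probability at most
$$(1-e^{-\Lambda r})^{\lfloor t/r\rfloor}\le Ce^{-\gamma t},$$
where $\gamma>1/\tau$ by (2). This proves (a).

Let $n(s,a)$ be the expected contribution of the spikes in $(s,0]$ to the output at time $0$, given age $a$ at time $s$ and input $v$. The effect of a spike at time $s$ is
$$\Delta(s,a)=\alpha(-s)+n(s,0)-n(s,a).$$

Run two copies from the ages $0$ and $a$ at time $s$, and let $T$ be the first spike of either. The older copy has the larger hazard. So either both fire at $T$ and agree afterwards, or the older one fires alone. Call the second event $S$. On $S$ we have $T<s+r$, and hence $P(S)\le1-e^{-\Lambda r}$. By the Markov property,
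$$n(s,a)-n(s,0)=E\big[\Delta(T,T-s);\,S,\ T\le0\big].$$
Thus $d(s,a)=\Delta(s,a)/\alpha(-s)$ solves $d=1-Qd$, where
$$Qd(s,a)=E\big[e^{(T-s)/\tau}d(T,T-s);\,S,\ T\le0\big].$$
On bounded functions on $[s_0,0]\times[0,\infty)$, the operator $Q$ is positive and has norm at most $\vartheta$. Therefore
$$d=\sum_{j\ge0}Q^{2j}(1-Q1)\ge1-\vartheta,\qquad d=1-Qd\le1 .$$

Along characteristics, $n$ is Lipschitz and $(\partial_s+\partial_a)n=-\lambda(a,v(s))\Delta$. Dynkin's formula for the neuron with input $u$, together with (a), gives
$$\mathcal F(u)-\mathcal F(v)=\int_{-\infty}^0E^u\Big[\big(\lambda(\mathsf a_s,u(s))-\lambda(\mathsf a_s,v(s))\big)\,\Delta(s,\mathsf a_s)\Big]ds .$$
Define $k_{u,v}$ by taking the difference quotient of $\lambda$, or its derivative where $u=v$. Since $P(\mathsf a_s\ge r)\ge e^{-\Lambda r}$,
$$(1-\vartheta)\,e^{-\Lambda r}\min_{[0,B]}\varphi'\;\alpha(s)\le k_{u,v}(s)\le\|\partial_u\lambda\|_\infty\,\alpha(s).$$
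This proves (b).

In the situation of (c), the neurons driven by $u_n$, $v_n$ and $b$ have the same spikes on any bounded time interval with probability tending to one. This holds for a start in the infinite past, and uniformly over common starting states. Hence $\Delta$ converges locally uniformly in $s$, and so does the law of $\mathsf a_s\wedge r$ in total variation. This proves (c). ∎

*Proof under (IF).* Extend the inputs to positive times in any way. The constants in (I)–(III) depend only on $\sigma$ and $\|I\|_\infty$. Let $P_{s,t}$ be the transition operator of $V$, and put $\omega(y)=2-y$ for $y\le1$.

(I) *Mixing.* Each interspike interval exceeds $1$ with conditional probability bounded below. So the number of spikes in a unit interval has bounded mean. Itô's formula then gives $P_{s,s+t}\omega\le e^{-t}\omega+C$, and a similar bound for $\omega^2$.

Started above a fixed level $-M$ at time $s$, the process visits $0$ before $s+\frac12$ with probability bounded below. By the lower bound for the Dirichlet heat kernel with bounded drift, the law of $V_{s+1}$ then dominates $\kappa_M(1-y)\,dy$ on $[0,1]$.

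Under such drift and minorization bounds, Harris' theorem in the form of [11] makes each $P_{s,s+1}$ a strict contraction for a seminorm equivalent to $\|f\|=\inf_{b\in\mathbb R}\sup|f-b|/\omega$. The seminorm and the contraction factor depend only on the constants in these bounds. Hence
$$\|P_{s,t}f\|\le Ce^{-\gamma(t-s)}\|f\|. \tag{4}$$
Take $\tau\ge2/\gamma$. Then (a) follows. For the neuron started in the infinite past, $E\,\omega(V_s)^2\le C$, and the law of $V_s$ dominates $\kappa(1-y)\,dy$ on $[0,1]$.

(II) *The spike count.* Let $n(s,y;t)$ be the expected number of spikes in $(s,t]$, given $V_s=y$ and input $v$. It solves the backward equation in $y<1$, with
$$n(s,1;t)=1+n(s,0;t),\qquad s<t. \tag{5}$$

The function $n$ is nondecreasing in $y$. To see this, drive two copies with $V^1_s\le V^2_s$ by the same noise. Let $j$ be the spike count of the second minus that of the first. We claim that $j\ge0$ and $V^1-V^2\le j$ at all times. Between spikes, $V^1-V^2$ contracts towards $0$. A spike changes $V^1-V^2$ and $j$ by the same amount. If the first copy fires alone, then $V^1>V^2$ just before, so that $j\ge1$. This proves the claim.

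We also need a gradient bound. Let $z$ solve the backward equation on $[s,s+h)\times(-\infty,1)$ with $h\le1$. Suppose $z$ is continuous up to $y=1$, that $z(\cdot,1)-z(\cdot,0)$ is constant, and that $|z|\le\omega$. Then
$$|\partial_yz(s,y)|\le C\omega(y)h^{-1/2}. \tag{6}$$
Indeed, in coordinates moving with the deterministic flow, the equation is a time-changed heat equation. Interior estimates give (6) for $y\le\frac12$. They also give $|\partial_sz(\cdot,0)|\le C/h$ on $[s,s+h/2]$. Hence $z-z(\cdot,1)$ vanishes at $y=1$ and solves the equation with a right-hand side bounded by $C/h$. The $W^{2,1}_p$-estimate up to the boundary [12, Ch. IV], with $p>3$ and at scale $\sqrt h$, gives (6) on $[\frac12,1]$.

For $t-s\le2$, apply (6) to $n$, which is then bounded. For $t-s\ge1$ and $t\le t'\le t+1$, apply (4) and (6) to
$$n(\cdot,\cdot\,;t')-n(\cdot,\cdot\,;t)=P_{\cdot,t}\,n(t,\cdot\,;t')$$
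after subtracting a constant. The gradient of this increment at time $s$ is at most $C\omega e^{-\gamma(t-s)}$. Summing the increments gives
$$0\le\partial_yn(s,y;t)\le C\omega(y)/m(t-s). \tag{7}$$

(III) *The response of the count.* Put $H(t,s)=E^u[\partial_yn(s,V_s;t)]$. By (II), $H(t,s)$ has a limit $H_\infty(s)$ as $t\to\infty$, and
$$\kappa\,m(t-s)\le H(t,s)\le\frac C{m(t-s)},\qquad|H(t,s)-H_\infty(s)|\le\frac{Ce^{-\gamma(t-s)}}{m(t-s)}. \tag{8}$$
Only the lower bound needs an argument. By (5), $\int_0^1\partial_yn\,dy=1$. By (7), at least half of this integral comes from $1-y\ge\kappa\,m(t-s)$. There the density of $V_s$ is at least a constant times $m(t-s)$.

(IV) *Filtering.* By (5), the sum of $n(s,V_s;t)$ and the number of spikes up to time $s$ has no jumps. By Itô's formula, the expected counts in $(s_0,t]$ under $u$ and under $v$, from a common initial law, therefore differ by
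$$\int_{s_0}^t\big(I(u(s))-I(v(s))\big)H(t,s)\,ds. \tag{9}$$
Integrate by parts against $\alpha$ and let $s_0\to-\infty$. This gives the formula in (b), with $k_{u,v}(s)$ equal to the difference quotient of $I$ at time $-s$ multiplied by
$$g(s)=\frac1\tau\Big(H(0,-s)-\frac1\tau\int_{-s}^0e^{t/\tau}H(t,-s)\,dt\Big).$$
With $D(t)=H(t-s,-s)-H_\infty(-s)$, this reads
$$\tau e^{s/\tau}g(s)=H(0,-s)+(e^{s/\tau}-1)D(s)-\frac1\tau\int_0^se^{t/\tau}D(t)\,dt .$$
By (8) and $\tau\ge2/\gamma$, the last two terms are bounded by $Cm(s)/\tau$. For $\tau\ge\tau_*$, with $\tau_*$ large, they are at most half of $H(0,-s)$. This proves (3).

In the situation of (c), the law of $V_s$ converges in total variation, locally uniformly in $s$, by Girsanov's theorem and (4). The functions $n$ converge locally uniformly by (9), used with a deterministic starting point. Interior estimates then give the convergence of $\partial_yn$ for $y<1$. By (7) and the second moment bound, $H$ converges locally uniformly on $\{s<t\le0\}$, and (c) follows. ∎

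### 2.3 Reformulation

To allow barriers with negative values, we extend $\mathcal F$ by
$$\mathcal F(u)=\mathcal F(u^+)-\int_0^\infty k_0(s)\,u^-(-s)\,ds.$$
The new kernel is pointwise a convex combination of $k_{u^+,v^+}$ and $k_0$. So (b) remains true for $|u|,|v|\le B$, and (c) remains true for $b\ge0$.

For a bounded function $u$ on $\mathbb R^2$, define
$$\mathcal Tu(x,t)=\int w(x-y)\,\mathcal F\big(u(y,t+\cdot)\big)\,dy,$$
and call $\eta=u-\mathcal Tu$ the *defect* of $u$. By Theorem 1(a), a solution of (1), extended by zero to $t<0$, has defect $O(e^{-t/\tau})$. We call $u$ an *exact solution* if $\eta=0$ for $t>0$, and we call its values for $t\le0$ its *history*.

By Theorem 1(b),
$$\mathcal Tu-\mathcal Tv=\mathcal K(u-v),\qquad\mathcal Kz(x,t)=\int\!\!\int_0^\infty w(x-y)\,k(y,t,s)\,z(y,t-s)\,ds\,dy,$$
where $k$ depends on $u,v$ and satisfies (3).

Let $\mathcal K_*$ be space-time convolution with $\kappa_Bw(x)m(s)e^{-s/\tau}1_{s>0}$, so that $\mathcal K\ge\mathcal K_*$. By the assumption on $w$:

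**(P)** On any given compact subset of $\mathbb R\times(0,\infty)$, the kernel of $\mathcal K_*^n$ has a positive lower bound if $n$ is large.

**Lemma 2 (Comparison).** *If $z$ is bounded and $z\ge\mathcal K(z1_{t>0})$ for $0<t\le t_1$, then $z\ge0$ for these times. In particular, exact solutions with ordered histories stay ordered.*

*Proof.* For large $C$, the operator $z\mapsto\mathcal K(z1_{t>0})$ has norm at most $\frac12$ for the norm $\sup e^{-Ct}|z|$. Apply this to $z^-\le\mathcal K(z^-1_{t>0})$. ∎

The same contraction shows that every bounded history has a unique continuation. It also gives well-posedness of (1), because the bound $|k|\le\bar k$ holds for neurons started at a finite time as well.

**Remark 3.** A condition on $\tau$ cannot be avoided. Let $\lambda=\varphi(u)1_{a\ge1}$, so that $F=\varphi/(1+\varphi)$, and let $\varphi(\frac12)=1$. The linearization at the equilibrium $u=\frac12$ has the solution $e^{zt}$ if
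$$(1+\tau z)\Big(1+\frac{1-e^{-z}}z\Big)=2F'(\tfrac12).$$
For $z=i\pi$ and $\tau=2/\pi^2$, the left side equals $1+4/\pi^2<2$. For $z=\varepsilon+i\pi$ with small $\varepsilon>0$, a nearby $\tau$ again makes it real and smaller than $2$. So for $\tau\approx0.2$, an equilibrium with $0<F'<1$ can be linearly unstable. For comparison, if $\Lambda$ is close to $1$, then (2) holds for $\tau\ge2.2$.

## 3 Traveling Waves

From now on $F$ is *bistable*: it has exactly three fixed points $a_1<a_0<a_2$ in $[0,\infty)$, with $F'(a_1),F'(a_2)<1<F'(a_0)$. By Theorem 1, $F'(b)=\int k_b$.

### 3.1 Existence and the Sign of the Wave Speed

**Theorem 4.** *There exist $c\in\mathbb R$ and $\hat u\in C^1(\mathbb R)$ such that $\hat u(x-ct)$ solves $u=\mathcal Tu$ on $\mathbb R^2$, and*
$$\hat u'<0,\qquad\hat u(-\infty)=a_2,\qquad\hat u(0)=a_0,\qquad\hat u(\infty)=a_1,\qquad\hat u'(\pm\infty)=0 .$$

*Proof.* Let $G_c\psi(y)$ be the value of $\mathcal F$ for the input that equals $\psi(y+cs)$ at time $-s$, and put $T_c\psi=w*G_c\psi$. We must solve $\psi=T_c\psi$.

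The map $T_c$ preserves the class of nonincreasing functions with values in $[a_1,a_2]$. On this class it is order preserving and nonincreasing in $c$. Moreover $T_c\psi(x)$ is Lipschitz in $(x,c)$, uniformly in $\psi$. This is because $w$ has bounded variation and
$$\|G_c\psi-G_{c'}\psi\|_{L^1}\le|c-c'|\,(a_2-a_1)\int s\,\bar k(s)\,ds .$$

Let $\psi$ be a nonconstant fixed point in this class. Then $G_c\psi$ is Lipschitz, so $\psi'=w*(G_c\psi)'$ is uniformly continuous. Being integrable, it vanishes at infinity. Taking difference quotients shows that $z=-\psi'(x-ct)$ satisfies $z\ge\mathcal K_*z$, so $\psi'<0$ by (P). The limits $\psi(\pm\infty)$ are fixed points of $F$. It remains to find a fixed point with the right limits.

(I) Fix $b_1\in(a_1,a_0)$ and $b_2\in(a_0,a_2)$, and put
$$\psi_-=b_21_{x\le0}+a_11_{x>0},\qquad\psi_+=a_21_{x<0}+b_11_{x\ge0}.$$
By (3), $T_c\psi_-(0)\to F(b_2)>b_2$ as $c\to-\infty$, and $T_c\psi_+(0)\to F(b_1)<b_1$ as $c\to\infty$. So there is $M$ with $T_{-M}\psi_-\ge\psi_-$ and $T_M\psi_+\le\psi_+$.

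Let $c_n(x)$ be $x/n$ truncated to $[-M,M]$. The map $\psi\mapsto T_{c_n(\cdot)}\psi(\cdot)$ preserves the class and the order. It has the subsolution $\psi_-(\cdot+Mn)$, which lies below the supersolution $\psi_+(\cdot-Mn)$. Monotone iteration gives a fixed point $\psi_n$ between them, and the $\psi_n$ are uniformly Lipschitz.

Center $\psi_n$ at a point where it equals $b_i$, and pass to a subsequence. This gives solutions $\psi^i=T_{c^i}\psi^i$ with $\psi^i(0)=b_i$, for $i=1,2$. Since $c_n$ is nondecreasing, $c^2\le c^1$.

(II) Suppose neither solution connects $a_2$ to $a_1$. Then $\psi^2(\infty)=a_0=\psi^1(-\infty)$. Choose $\varepsilon$ so small that the measure
$$(1-\varepsilon)\,w(y)\,k_{a_0}(s)\,dy\,ds\quad\text{on }\{|y|\le1/\varepsilon,\ \varepsilon\le s\le1/\varepsilon\}$$
has mass $\mu>1$. Let $Y$ be the variable $c^1s-y$ under the normalized measure. It is bounded and has a density.

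Put $z_2=\psi^2-a_0>0$ and $z_1=a_0-\psi^1>0$. Theorem 1(c) gives
$$z_2(x)\ge\mu\,Ez_2(x+Y)\quad\text{for large }x,\qquad z_1(x)\ge\mu\,Ez_1(x+Y)\quad\text{for large }-x .$$
In the first inequality we also used that $z_2$ decreases and $c^2\le c^1$.

The first inequality forces $EY>0$. This is clear if $Y\ge0$ almost surely. Otherwise the inequality shows that the increasing function $g=-\log z_2$ has bounded increments over unit intervals near $+\infty$. By Jensen's inequality, $Eg(x+Y)-g(x)\ge\log\mu$. Integration over $[x_0,x_1]$ gives
$$\big(g(x_1)-g(x_0)\big)\,EY+O(1)\ge(x_1-x_0)\log\mu ,$$
and letting $x_1\to\infty$ yields $EY>0$. By reflection, the second inequality forces $EY<0$. This is a contradiction. ∎

**Proposition 5.** *If $w$ is even, then $c$ has the sign of $\int_{a_1}^{a_2}(F(b)-b)\,db$.*

*Proof.* We use the multiplier of [8]. Put $f=F(\hat u)$. By (3) and $\hat u'<0$, the function $w*f-\hat u=w*(f-G_c\hat u)$ has the sign of $c$. Multiply it by $-f'>0$ and integrate. Since $w$ is even, $\int(w*f)(-f')=\frac12(a_2^2-a_1^2)$. Also $\int\hat u\,(-f')=a_2^2-a_1^2-\int_{a_1}^{a_2}F$. The difference of the two is the stated integral. ∎

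### 3.2 Global Stability

Write $\hat u_\xi(x,t)=\hat u(x-ct-\xi)$, which is increasing in $\xi$. Choose $\beta\in(0,1/\tau)$ and $\kappa_0>0$ such that
$$\int k_{a_i}(s)\,e^{\beta s}ds\le1-3\kappa_0,\qquad i=1,2,$$
and put $K=\int\bar k(s)e^{\beta s}ds$.

**Lemma 6.** *There is $\Gamma>0$ with the following property. Let*
$$q(t)=\delta e^{-\beta\max(t,-2)},\qquad\zeta(t)=\Gamma\,\big(q(-2)-q(t)\big),\qquad U^\pm=\hat u_{\pm\zeta(t)}\pm q(t).$$
*If $\delta$ is small, then $\pm(U^\pm-\mathcal TU^\pm)\ge\kappa_0q(t)$ for $t\ge0$.*

*Proof.* We treat $U^+$; the other case is symmetric. We shall take $\delta$ so small that $\zeta\le1$. Fix $t\ge0$, and compare $U^+$ with the wave $\hat u_{\zeta(t)}$ whose shift is frozen. At time $t$,
$$U^+-\mathcal TU^+=q(t)-\mathcal K\big(U^+-\hat u_{\zeta(t)}\big).$$
At time $t-s$, the argument of $\mathcal K$ is at most
$$q(t)e^{\beta s}-\big(\hat u_{\zeta(t)}-\hat u_{\zeta(t-s)}\big),$$
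and the bracket is nonnegative.

By Theorem 1(c) and (3), there is $M$, independent of $\Gamma$, such that $\iint w\,k\,e^{\beta s}\le1-\kappa_0$ when $|x-ct|\ge M$ and $\delta$ is small. This proves the claim for such $x$.

Now let $|x-ct|\le M$. For $|y-x|\le1$ and $1\le s\le2$, the bracket is at least $\kappa\Gamma q(t)$. By (3), $U^+-\mathcal TU^+\ge(1-K+\kappa\Gamma)\,q(t)$, with a new $\kappa$ independent of $\Gamma$. It suffices to take $\Gamma$ large. ∎

Fix $B\ge1+\sup\mathcal F$. For a function $0\le u\le B$ with defect $\eta$, define
$$e_\pm(t,\xi)=\sup_{x\in\mathbb R,\,s\ge0}e^{-\beta s}(u-\hat u_\xi)^\pm(x,t-s),\qquad g^L_\pm(t,\xi)=\iint_{Q_L(t,\xi)}(u-\hat u_\xi)^\mp ,$$
where $Q_L(t,\xi)=\{|x-ct-\xi|\le L\}\times[t-L,t-2]$. Thus $e_+$ measures by how much $\hat u_\xi$ fails to be an upper bound, and $g_+^L$ measures the room left below it near the front.

**Lemma 7.** *There are $C_1\ge1$ and $\delta_0>0$ such that the following holds for either sign. Suppose that $e_\pm(t_0,\xi)\le\delta\le\delta_0$, and that $|\eta|\le\delta e^{-\beta(t-t_0)}$ for $t_0<t\le t_1$.*

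(i) *For $t\in[t_0,t_1]$,*
$$e_\pm(t,\xi\pm C_1\delta)\le C_1\delta e^{-\beta(t-t_0)}.$$

(ii) *For all $A\ge1$ and $L\ge3$ there is a constant $C_{A,L}$ with this property. If also $|\eta|\le\delta$ on $[t_0-L,t_0]$ and $g_\pm^L(t_0,\xi)\ge C_{A,L}\,\delta$, then for $t\in[t_0,t_1]$,*
$$e_\pm(t,\xi\mp A\delta)\le C_1A\delta e^{-\beta(t-t_0)} .$$

*Proof.* Take the sign $+$ and $t_0=\xi=0$. Put $\delta'=(K+2)\delta/\kappa_0$. Choose $C_1\ge1+\|\hat u'\|_\infty$ such that $C_1\delta\ge(1+\Gamma e^{2\beta})\delta'$. Let $\theta=0$ in case (i), and $\theta=(A+C_1)\delta$ in case (ii). Since $g_+^L\le2BL^2$, a large $C_{A,L}$ ensures $\theta\le1$.

Let $U$ be the barrier $U^+$ with parameter $\delta'$, shifted by $-\theta$. It suffices to prove $u\le U$ on $(0,t_1]$, because for $t\le0$ the required bounds follow from $u\le\hat u_0+\delta e^{-\beta t}$. By Lemma 6, $z=U-u$ satisfies
$$z\ge\mathcal Kz+(K+1)\delta e^{-\beta t}\qquad\text{on }(0,t_1].$$
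By Lemma 2, we only need to show that
$$\mathcal K(z1_{t\le0})(x,t)\ge-(K+1)\,\delta e^{-t/\tau}\qquad\text{for }t>0. \tag{10}$$

Put $z_0=\hat u_0-u$. Then
$$z\ge z_0^+-z_0^--(\hat u_0-\hat u_{-\theta}).$$
Since $\bar k(t+s)\le e^{-t/\tau}\bar k(s)$, the term $z_0^-$ costs at most $K\delta e^{-t/\tau}$ in (10). This proves (i).

In case (ii), the last term costs at most $\theta\rho(x)e^{-t/\tau}$, where
$$\rho(x)=\iint w(x-y)\,\bar k(s)\max_{0\le h\le1}|\hat u'(y+cs+h)|\,ds\,dy .$$
The function $\rho$ is bounded and vanishes at infinity. Choose $M$ such that $(A+C_1)\rho\le1$ outside $[-M,M]$. Then (10) holds for $|x|\ge M$.

For $|x|\le M$ we use the term $z_0^+$. The identity $z_0=\mathcal T\hat u_0-\mathcal Tu-\eta$ gives
$$z_0^+\ge\mathcal K_*(z_0^+1_{t\ge-L})-(Ke^{\beta L}+1)\delta\qquad\text{for }-L\le t\le0.$$
Iterating this and using (P), we find
$$z_0^+\ge\kappa\,g_+^L(0,0)-C\delta\qquad\text{on }[-M-1,M+1]\times[-1,0],$$
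with $\kappa$ and $C$ depending on $A$ and $L$. By (3), the term $z_0^+$ then contributes at least a constant times $(\kappa C_{A,L}-C)\,\delta e^{-t/\tau}$ to (10). For large $C_{A,L}$, this exceeds $\theta\|\rho\|_\infty e^{-t/\tau}$. ∎

Call $u$ *front-like* if
$$\lim_{t\to\infty}\limsup_{x\to-\infty}\sup_{t\le s\le t+1}|u(x,s)-a_2|=0,$$
and the same holds for $x\to+\infty$ with $a_1$. This says that the two far ends are attracted by the two stable states. It is clearly necessary for convergence to the wave.

**Theorem 8.** *There is $\kappa_*>0$ with the following property. If $u$ is a front-like solution of (1), or a nonnegative front-like exact solution, then there are $\xi$ and $C$ such that*
$$\sup_x|u(x,t)-\hat u(x-ct-\xi)|\le Ce^{-\kappa_*t}\qquad\text{for }t\ge0.$$
*In particular, every traveling wave from $a_2$ to $a_1$ has speed $c$ and is a translate of $\hat u$.*

*Proof.* We have $u\le B$ from some time on. Replace $u$ by $0$ before that time. The defect is still $O(e^{-t/\tau})$.

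(I) *Trapping.* By Theorem 1(b), $b=\limsup_t\sup_xu$ satisfies $b\le F(b)$, so $b\le a_2$. Likewise $\liminf_t\inf_xu\ge a_1$. Since $u$ is front-like, for every large $t_0$ there are therefore shifts $\xi^-<\xi^+$ with $e_\pm(t_0,\xi^\pm)\le\delta_0$. After moving each shift outwards by $C_1\delta_0$, Lemma 7(i) gives $e_\pm(t,\xi^\pm)\to0$.

(II) *One step.* Take $A=3C_1$, and choose $T$ with $C_1Ae^{-\beta T}\le\frac12$. Let $\bar h\ge1$ and $L=\bar h+3$. Suppose that
$$0\le h:=\xi^+-\xi^-\le\bar h,\qquad e_\pm(t,\xi^\pm)\le\delta\le\delta_0,\qquad|\eta|\le\delta e^{-\beta T}\ \text{ on }[t-L,t+T].$$
The two rectangles $Q_L(t,\xi^\pm)$ share a unit square. On it,
$$(u-\hat u_{\xi^+})^-+(u-\hat u_{\xi^-})^+\ge\hat u_{\xi^+}-\hat u_{\xi^-}\ge\kappa h .$$
So there is $D=D(\bar h)\ge2C_1$ such that Lemma 7(ii) applies to one of the two signs whenever $h\ge D\delta$. In that case use (ii) for this sign and (i) for the other. Otherwise use (i) for both.

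At time $t+T$ we obtain new shifts, each within $3C_1\delta$ of the old one. They satisfy $e_\pm\le\delta/2$, and their difference $h'$ satisfies
$$0\le h'\le\max\{h-2C_1\delta,\ (D+2C_1)\delta\}. \tag{11}$$

(III) *Iteration.* Start at a late time, with a small fixed $\delta$. By (11), finitely many steps give $h\le1$. From then on take $D=D(1)$. Finitely many further steps give $h\le(D+4C_1)\delta\le1$.

Put $\mu=(D+2C_1)/(D+4C_1)\in[\frac12,1)$. By (11), each further step reproduces this situation with $\mu\delta$ in place of $\delta$. The condition on $\eta$ persists, because $\mu\ge e^{-T/\tau}$. So both shifts converge geometrically to a common limit $\xi$. The theorem follows with $\kappa_*=|\log\mu|/T$. ∎

**Remark 9.** Suppose the input is held at a bounded profile $f\ge0$ until time $0$ and then released, where
$$\liminf_{x\to-\infty}f(x)>a_0>\limsup_{x\to\infty}f(x).$$
The resulting exact solution $u$ is front-like. To see this, pick $b\in(a_0,a_2)$ below the lower limit, and let $\bar u$ be the spatially constant exact solution with history $b$. By Lemma 2, $\bar u\ge b$. Its lower limit $b'$ satisfies $b'\ge F(b')$, so $\bar u\to a_2$. The contraction in Lemma 2 and dominated convergence show that $(\bar u-u)^+\to0$ as $x\to-\infty$, locally uniformly in $t$. The upper bound comes from (I). The other end is treated in the same way.

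## 4 Stochastic Long-term Stability

### 4.1 The Network

In this section we assume (R), bistability, and the following.

- There is an absolute refractory period: $\lambda(a,\cdot)=0$ for $a<r_0$, where $r_0>0$.
- The rest state is silent: $\varphi(0)=0$. Thus $a_1=0$ and $\varphi'(0)=F'(0)<1$.
- The kernel $w$ is even and supported in $[-1,1]$.
- The active state invades: $\int_0^{a_2}(F(b)-b)\,db>0$. By Proposition 5, this means $c>0$.

Place a neuron at each point $i/N$, $i\in\mathbb Z$, and give each its own Poisson measure. Neuron $i$ fires at rate $\lambda(\mathsf a^i_{t-},u^N(i/N,t-))$. Let $S^N(y,t)$ be its output for $y\in((i-1)/N,i/N]$. We stimulate the left half-line until time $0$ and then let the network run:
$$u^N(x,t)=a_21_{x\le0}\quad(t\le0),\qquad u^N(\cdot,t)=w*S^N(\cdot,t)\quad(t>0).$$
On a bounded time interval the atoms split into finite clusters that do not interact, so the process is well defined. Because $r_0>0$, we can fix $B$, independent of $N$, with $0\le S^N,u^N\le B$.

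Let $X_t\ge0$ be the position of the rightmost neuron that has fired by time $t$. Theorem 1 concerns expected outputs and gives no pathwise order for this network. We use it through the defect $\eta^N=u^N-\mathcal Tu^N$.

**Lemma 10.** *For every $\eta_0>0$ there are $\ell,\kappa>0$ such that the following holds for large $N$. For each unit lattice square $Q$ in $\{t>0\}$, there is an event of probability at least $1-e^{-\kappa N}$ on which $|\eta^N|\le\eta_0$ on $Q$. This event depends only on the atoms within distance $\ell$ of $Q$.*

*Proof.* Let $\ell'$ and $1/h$ be large integers, and divide the plane into cells of side $h$. First require that each cell within distance $\ell'+8$ of $Q$ contain at most $2\Lambda Nh^2$ atoms. Then $u^N$ oscillates by at most $Ch$ on each of the cells used below, with $C$ independent of $h$ and $\ell'$.

Fix a grid time $t$ of $Q$ and a grid interval $J$ within distance $2$ of $Q$. On $(t-\ell',t]$, all the inputs $u^N(y,\cdot)$, $y\in J$, lie within $Ch$ of a single step function $v$. We can take $v$ from a finite set that does not depend on $N$.

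For deterministic $v$, start a copy of neuron $i$ with age $r$ at time $t-\ell'$, and drive it by $v$. Let $S_i^v$ be its output at time $t$. Let $D_i^v$ be the event that one of the following occurs:

- the interval $[t-\ell',t-\ell'/2]$ contains no gap;
- some atom $(s,z)$ with $s\in(t-\ell',t]$ has $z$ within $C\|\partial_u\lambda\|_\infty h$ of the current hazard of the copy.

Then $P(D_i^v)=O(\varepsilon_1)$, where $\varepsilon_1=e^{-\ell'/2\tau}+\ell'h$.

Outside $D_i^v$, every neuron that uses the same atoms and an input within $Ch$ of $v$ has the same spikes as the copy in $[t-\ell'/2,t]$. Its output therefore differs from $S_i^v$ by at most $B1_{D_i^v}+O(\varepsilon_1)$. This applies to the true neuron. Taking expectations, it also gives
$$\mathcal F(f(t+\cdot))=ES_i^v+O(\varepsilon_1)$$
for every deterministic $f$ within $Ch$ of $v$ on $(t-\ell',t]$.

Next require, for all $t$, $J$ and $v$, that the averages of $S_i^v$ and of $1_{D_i^v}$ over $i/N\in J$ lie within $\varepsilon_1$ of their means. By the Poisson tail bound and Hoeffding's inequality, all our requirements hold with probability at least $1-e^{-\kappa N}$.

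On this event, the average of $S^N(y,t)-\mathcal F(u^N(y,t+\cdot))$ over each $J$ is $O(\varepsilon_1)$. Since $w$ has bounded variation, $\eta^N=O(\varepsilon_1)$ at the grid times. Between them $\eta^N$ changes by $O(h)$, because $\mathcal Tu$ is Lipschitz in $(x,t)$, uniformly in $u\ge0$. Now choose $\ell'$ large, and then $h$ small. ∎

### 4.2 Propagation for Infinite Time

**Theorem 11.** *For every $\varepsilon\in(0,1)$ there is $N_0$ such that for each $N\ge N_0$, almost surely:*

(i) $\displaystyle\limsup_{t\to\infty}|X_t/t-c|\le\varepsilon$.

(ii) *For all $t$ outside a set of upper density at most $\varepsilon$, there is $Z\in\mathbb R$ such that*
$$\sup_{x\ge Z-1/\varepsilon}\big|u^N(x,t)-\hat u(x-Z)\big|\le\varepsilon .$$

Over infinite time the estimate of Lemma 10 fails again and again, so we cannot work on a single good event. We show instead that the front is almost as fast as $c$, and that it loses ground whenever it does not look like the wave.

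*Proof.* We use the following localization estimate. If $z\ge0$ is bounded and $z\le\mathcal Kz+f$ for $t>0$, where $f\ge0$, then
$$z(x,t)\le Ce^{Ct}\sup_ye^{-|x-y|}\Big(\sup_{s\le0}z(y,s)+\sup_{0<s\le t}f(y,s)\Big). \tag{12}$$
This follows from the contraction in Lemma 2, taken with the weight $e^{-Cs-|x-y|}$.

**(I) A lower bound for the speed.** We may assume $\delta_0<a_2$. Choose $\ell_0$ with $Be^{-\beta\ell_0}\le\delta_0$. Call an interval *active* at time $t$ if $u^N\ge a_2-\delta_0$ on it during $[t-\ell_0,t]$.

Let $v$ be the exact solution with history $(a_2-\delta_0)1_{x\le0,\ t\ge-\ell_0}$. It satisfies $e_-(0,\xi)\le\delta_0$ if $-\xi$ is large. Fix $c'\in(0,c)$. By Lemma 7(i), there is $T'>\ell_0$ such that
$$v\ge a_2-\delta_0/2\qquad\text{on }(-\infty,c'T']\times[T'-\ell_0,T'].$$

By (12), there are then $D$ and $\eta_0$ with the following property. Suppose an interval $J$ of length $2D$ is active at time $t$, and $|\eta^N|\le\eta_0$ within distance $c'T'+D$ of $J$ during $(t,t+T']$. Then both intervals $J\pm c'T'$ are active at time $t+T'$. Indeed, to the right of the midpoint of $J$, apply (12) to $(v-u^N)^+$, with $v$ translated to time $t$ and to the right end of $J$. To the left of the midpoint, use the mirror image of $v$.

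For $i+n$ even and $n\ge0$, put $J_i=ic'T'+[-2D,0]$. Call the site $(i,n)$ open if the events of Lemma 10 hold on all the squares needed for $J_i$ and $t=nT'$. This field has a range of dependence that is independent of $N$, and its density tends to one as $N\to\infty$. By [15], it dominates independent site percolation with a parameter $p_N\to1$.

The intervals $J_i$ with $i\le0$ are active at time $0$, and activity spreads along open oriented paths. The right edge of oriented percolation started from a half-line has an almost sure speed, which tends to $1$ as $p\to1$ [6]. Since $c'<c$ was arbitrary, for every $\varepsilon'>0$ and all large $N$,
$$\liminf_{t\to\infty}X_t/t\ge c-\varepsilon'\quad\text{almost surely.} \tag{13}$$

**(II) Spikes ahead of the front.** Condition on the past up to a time $t_0\ge0$, and put $X=X_{t_0}$. Since $\lambda\le Cu$, the argument for (12) gives $Eu^N(x,t_0+t)\le Ce^{Ct-(x-X)}$. Summing expected spike counts, we get
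$$P(X_{t_0+t}>X+y)\le CNe^{Ct-y}. \tag{14}$$

Choose $\delta_1>0$ and $\varrho<1$ with $\varphi(u)\le\varrho u$ on $[0,\delta_1]$. For $y>X$, let $\sigma_y$ be the first time after $t_0$ at which $u^N>\delta_1$ somewhere in $[y,\infty)$. Let $M(x)$ be the supremum, over $i/N\ge x$ and $t\ge t_0$, of the expected firing rate of neuron $i$ on the event $\{t<\sigma_y\}$.

No neuron in $[y,\infty)$ has fired before $t_0$. Hence $M(x+2)\le\varrho M(x)$ for $x\ge y$. Since also $M\le\Lambda$,
$$P\big(\text{a neuron beyond }y+\sqrt N\text{ fires by time }\sigma_y\wedge(t_0+t)\big)\le CNt\,\varrho^{\sqrt N/2}. \tag{15}$$

**(III) One epoch.** We choose the parameters in the following order.

1. Put $A=(C_1+3)/\varepsilon$, and take $T\ge1$ with $C_1Ae^{-\beta T}\le1$.
2. Take $L\ge1/\varepsilon+(c+1)(T+2)$ with $\hat u(L)\le\varepsilon/4$.
3. Take $\delta\le\delta_0$ with $A\delta\le cT$, $C_1A\delta\le\delta_1/4$ and $(C_1+1)\delta\le\varepsilon$. One more smallness condition on $\delta$ appears in (IV).
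4. Let $\bar v$ be the exact solution with history $B1_{x\le0}$. By Theorem 8 and Remark 9, there are $T_0>L$ and $\xi_*$ such that $\bar v$ satisfies $e_+(T_0,\xi_*)\le\delta/2$.
5. Take a new $\eta_0\le\delta e^{-\beta T}$ with $Ce^{CT_0}\eta_0\le\delta/2$, where $C$ is the constant in (12). Let $\ell$ be given by Lemma 10.

Below, $O(1)$ denotes a bound that depends on these choices but not on $N$.

Divide time into epochs $[t_n,t_{n+1}]$ of length $\ell+1+T_0+NT$. Fix an epoch, and put $X=X_{t_n}$ and $t'=t_n+\ell+1$. Let $E_n$ be the event on which all of the following hold:

- $X_{t'}\le X+\sqrt N$ and $X_{t_{n+1}}\le X+N^2$;
- $|\eta^N|\le\eta_0$ for $|x-X|\le3N^2$ and $t'<t\le t_{n+1}$;
- for every $y\in X+\{1,\dots,N^2\}$, no neuron beyond $y+\sqrt N$ fires by time $\sigma_y\wedge t_{n+1}$.

The events of Lemma 10 needed here involve only atoms after $t_n$. Together with (14) and (15), this shows that the conditional probability of $E_n$, given the past at $t_n$, tends to one as $N\to\infty$. The convergence is uniform in $n$ and in the past.

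On $E_n$, let $\tilde u=u^N$ up to time $t'$, and let it solve
$$\tilde u=\big(\mathcal T\tilde u+\eta^N1_{|x-X|\le3N^2}\big)^+$$
afterwards. Then $0\le\tilde u\le B$, and after $t'$ the defect of $\tilde u$ is at most $\eta_0$ on the whole line. By (12),
$$|\tilde u-u^N|\le Ce^{CN-N^2}\qquad\text{for }|x-X|\le2N^2,\ t\le t_{n+1}. \tag{16}$$
Beyond $X+2N^2$, the field $u^N$ vanishes throughout the epoch.

Put $s_j=t'+T_0+jT$ for $0\le j\le N$. Up to time $t'$ we have $\tilde u\le B1_{x\le X+\sqrt N+2}$. So by (12), $\tilde u$ exceeds the corresponding translate of $\bar v$ by at most $\delta/2$ until time $s_0$. Hence $\tilde u$ satisfies $e_+(s_0,\xi_0)\le\delta$ for a shift $\xi_0$ with
$$cs_0+\xi_0=X+\sqrt N+O(1).$$

Call step $j<N$ *slow* if $\tilde u$ satisfies $g_+^L(s_j,\xi_j)\ge C_{A,L}\delta$, and define
$$\xi_{j+1}=\begin{cases}\xi_j-A\delta&\text{if step $j$ is slow,}\\ \xi_j+C_1\delta&\text{otherwise.}\end{cases}$$
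By Lemma 7, $e_+(s_j,\xi_j)\le\delta$ for all $j$. The positions $Z_j=cs_j+\xi_j$ are nondecreasing, so Lemma 7 also gives
$$\tilde u(x,t)\le\hat u(x-Z_N)+C_1A\delta\qquad\text{for }s_0\le t\le s_N.$$
Together with (16) and the comparison with $\bar v$ before $s_0$, this shows that $u^N\le\delta_1$ on $[Z_N+O(1),\infty)$ during the whole epoch.

Let $M_n$ be the number of slow steps. The third property of $E_n$ now yields, for large $N$,
$$X_{t_{n+1}}-X_{t_n}+A\delta M_n\le N(cT+C_1\delta)+3\sqrt N\qquad\text{on }E_n. \tag{17}$$

**(IV) Summing over the epochs.** Set $M_n=N$ outside $E_n$. By (14), the left side of (17) has conditional second moment at most $CN^2$. By the Cauchy–Schwarz inequality, its conditional mean is therefore at most $N(cT+(C_1+1)\delta)$ for large $N$. The strong law for martingale differences with bounded second moments gives
$$\limsup_{n\to\infty}\frac1{nN}\Big(X_{t_n}+A\delta\sum_{k<n}M_k\Big)\le cT+(C_1+1)\delta\quad\text{almost surely.}$$
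Combine this with (13), taking $\varepsilon'=\delta/T$. Since $X_t$ is nondecreasing and $t_n\ge nNT$, we obtain (i). We also obtain
$$\limsup_{n\to\infty}\frac1{nN}\sum_{k<n}M_k\le\frac{C_1+2}A<\varepsilon. \tag{18}$$

Finally, consider a step that is not slow, in an epoch where $E_n$ holds. On $Q_L(s_j,\xi_j)$, the function $\tilde u-\hat u_{\xi_j}$ is at most $\delta e^{\beta L}$, and its negative part has integral at most $C_{A,L}\delta$. It also lies within $\eta_0\le\delta$ of the uniformly Lipschitz function $\mathcal T\tilde u-\hat u_{\xi_j}$. If $\delta$ was chosen small enough, depending only on $A$, $L$ and $\varepsilon$, it follows that
$$|\tilde u-\hat u_{\xi_j}|\le\varepsilon/2\qquad\text{on }Q_L(s_j,\xi_j).$$
The same bound holds to the right of this rectangle, where both functions lie in $[0,\hat u(L)+\delta e^{\beta L}]$.

By (16) and the choice of $L$, the estimate in (ii) therefore holds for all $t\in[s_j-T-2,s_j-2]$, with $Z=ct+\xi_j$. By (18), the times not covered by these intervals have upper density at most $(C_1+2)/A+O(1/N)$. This is at most $\varepsilon$ for large $N$. ∎

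**Remark 12.**

1. In Theorem 11, $N$ is fixed before $t\to\infty$. In contrast to [13], the speed need not be small, and the noise does not vanish on the wave. The noise is generated by the spikes themselves. A diffusion approximation for finite-size noise in the rate model is derived in [14].
2. We have not shown that $X_t/t$ converges for fixed $N$, nor identified its fluctuations. Theorem 11 is proved for renewal neurons only, whereas Theorems 1, 4 and 8 hold for both models. For the mean-field limit of renewal neurons on bounded time intervals, see [5].
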